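\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}

\title{Selection of Tokamak Equilibria by Steady Resistive MHD Flows at Large Hartmann Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ideal limit of steady, axisymmetric, viscous and resistive MHD flows driven by a loop voltage in a solid torus. As the Hartmann number $\Ha$ and the magnetic Prandtl number tend to infinity, all such flows accumulate strongly in $H^1$ on static equilibria which obey the conditions of Kruskal and Kulsrud. No smallness is assumed. For convex, up-down symmetric cross-sections with large aspect ratio or strong toroidal field, the equilibrium is unique, the magnetic Prandtl number may be kept fixed, and every steady state converges at the exact rate $\Ha^{-1/4}$.
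\end{abstract}

\tableofcontents

\section{Introduction}

Let $D\subset\mathbb R^2$ be a smooth, bounded, simply connected domain with coordinates $y=(x,z)$, and let $R>\max_{\overline D}|x|$. In cylindrical coordinates $(r,\phi,z)$, let $\Omega=\{(r-R,z)\in D\}$ be the solid torus with cross-section $D$, and put
\[
\rho=\frac rR=1+\frac xR,\qquad h=\rho^{-1}e_\phi=R\nabla\phi,\qquad \xi=\rho e_\phi .
\]
A steady incompressible plasma in $\Omega$, with viscosity $\nu>0$ and resistivity $\eta>0$, is governed by
\begin{equation}\label{MHD}
\left.\begin{aligned}
&u\cdot\nabla u+\nabla p=J\times B+\nu\Delta u\\
&\eta h-\nabla\varphi+u\times B=\eta J\\
&J=\curl B,\qquad \dv u=\dv B=0
\end{aligned}\right\}\qquad\text{in }\Omega .
\end{equation}
Here $\eta h$ is the electric field induced by the transformer of a tokamak. Any positive loop voltage is brought to this form by multiplying $u,B,\eta,\nu$ by a common constant. All solutions in this paper are axisymmetric. Our subject is the limit of large Hartmann number
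\[
\Ha=(\eta\nu)^{-1/2}\to\infty .
\]

Tokamaks are usually described by the ideal static equation $J\times B=\nabla p$, which in axisymmetry is the Grad--Shafranov equation. It contains two arbitrary functions, the pressure profile and the poloidal current profile. In 1958, Kruskal and Kulsrud \cite{KK} derived formally two further conditions on each magnetic surface for a slightly resistive plasma in a steady state. Pfirsch and Schl\"uter \cite{PS} computed the accompanying slow convection and found the factor $1+2q^2$ of classical transport theory; see also \cite{GH,Maschke}. These calculations presuppose a smooth expansion about an equilibrium with nested surfaces.

Whether actual solutions of \eqref{MHD} behave in this way has remained open. Montgomery and Shan \cite{MS} pointed out that Ohm's law with uniform resistivity is incompatible with static force balance in a torus, so that a flow is always present. This flow was calculated for small $\Ha$ in \cite{BM}, and numerically for large $\Ha$ by Kamp and Montgomery \cite{KM1,KM2}, who observed a boundary layer. Neglecting inertia, Krupka and Firpo \cite{KF} obtained from a boundary layer argument and from computations a layer thickness $\Ha^{-1/2}$ and a root mean square velocity of order $\eta\Ha^{1/4}$. We know of no earlier convergence theorem for this problem.

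The closest rigorous results concern the Prandtl--Batchelor principle \cite{Batchelor} in a disk. It was justified for Navier--Stokes flows in \cite{FGLT}, and for planar MHD by Gao, Lin and Zhao \cite{GLZ}. Those works construct particular wall-driven solutions near a rigid rotation. Static equilibria have also been obtained by relaxation of a regularized system \cite{CP}, which does not involve Ohm's law with resistivity. Our aim is to justify the Kruskal--Kulsrud theory for \emph{every} axisymmetric solution of \eqref{MHD}.

\subsection{Boundary Data}

We impose $u=0$ and $B\cdot\mathbf n=0$ on $\partial\Omega$. The field and the current then have the form
\begin{equation}\label{rep}
B=X+Fh,\quad X=\nabla\chi\times h,\qquad J=\nabla F\times h+jh,\quad j=L\chi:=-\Delta_y\chi+\frac{\chi_x}{R\rho},
\end{equation}
where $\chi,F$ are functions on $D$ and $\chi=0$ on $\partial D$. The toroidal field is fixed by a number $F_0\in\mathbb R$, through either of two wall conditions:
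\begin{itemize}
\item[(I)] \emph{Insulated wall:} $F=F_0$ on $\partial D$, and $\varphi\in H^1(D)$.
\item[(C)] \emph{Conducting wall:} $\int_D(F-F_0)\rho^{-1}dy=0$, and $\varphi\in H^1_0(D)$.
\end{itemize}
All results hold in both cases. Let $\cB$ be the set of fields \eqref{rep} with $\chi\in H^2\cap H_0^1(D)$ and with $F\in H^1(D)$ satisfying the chosen condition. A \emph{steady state} is a distributional solution of \eqref{MHD} with axisymmetric $u\in H^1_0(\Omega)$, with $B\in\cB$, and with $\varphi$ as above.

\subsection{Main Results}

Almost every level set of $\chi\in H^2\cap H^1_0(D)$ consists of finitely many $C^1$ Jordan curves on which $\nabla\chi\ne0$ (Theorem \ref{Sard}). On such a curve, the flux surface average is
\[
\av f=\oint f\,\frac{dl}{|X|}\Big/\oint\frac{dl}{|X|},\qquad |X|=\frac{|\nabla\chi|}{\rho}.
\]
We say that a property holds \emph{on almost every flux surface} if it holds on each component of almost every level set.

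\begin{definition}
A field $B\in\cB$ is a \emph{Kruskal--Kulsrud equilibrium} if $J\times B=\nabla p$ for some $p$, if $\nabla\chi\neq0$ almost everywhere, and if on almost every flux surface
\begin{equation}\label{KKcond}
\av j=1,\qquad \av{J\cdot B}=\av{h\cdot B}.
\end{equation}
\end{definition}

No further regularity is required, and the flux surfaces need not be nested.

\begin{theorem}[Selection]\label{ThmA}
Let $D$, $R$ and $F_0$ be arbitrary. Steady states exist for all $\eta,\nu>0$. Let $(u_n,B_n)$ be any steady states with
\[
\eta_n\nu_n\to0,\qquad \eta_n/\nu_n\to0 .
\]
Then $u_n\to0$ in $H^1$, and a subsequence of $B_n$ converges strongly in $H^1$ to a Kruskal--Kulsrud equilibrium.
\end{theorem}

The selected profiles are explicit. On each flux surface put
\begin{equation}\label{profiles}
m=\av{\rho^2},\quad \gamma=\frac{m\av{\rho^{-2}}-1}{m\av{|X|^2}},\quad \beta=\frac1{1+\gamma F^2},\quad \lambda=\gamma\beta F,\quad \mu=\frac\beta m .
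\end{equation}
By the Cauchy--Schwarz inequality, $\gamma\ge0$.

\begin{corollary}[Pfirsch--Schl\"uter law]\label{CorPS}
The limit in Theorem \ref{ThmA} satisfies, almost everywhere,
\begin{equation}\label{PSlaw}
\nabla p=\mu\nabla\chi,\qquad \nabla F=\lambda\nabla\chi,\qquad j=1+\mu(\rho^2-m).
\end{equation}
In particular $\nabla p\ne0$ almost everywhere, so the limit is never force-free. Along the subsequence, $\eta_n^{-1}u_n\cdot\nabla\chi_n\to\mu(m-\rho^2)$ in $L^2$.
\end{corollary}

For thin concentric circular surfaces with safety factor $q$ one has $\gamma F^2\approx2q^2$, so $1/\beta$ is the exact form of the Pfirsch--Schl\"uter factor. For smooth nested equilibria, formulas of this kind are classical.

On the wall, Ohm's law and the no-slip condition demand $j=1$, which is at odds with \eqref{PSlaw}. The next theorem measures the resulting boundary layer. We write $d$ for the distance to $\partial D$.

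\begin{theorem}[Uniqueness and sharp rates]\label{ThmB}
Let $D$ be convex and symmetric under $z\mapsto-z$, and let $R_0>\max_{\overline D}|x|$. There are constants $\Lambda,C$, depending only on $D$ and $R_0$, with the following property. Suppose that
\[
R\ge R_0,\qquad \sigma:=\frac1{R+|F_0|}\le\frac1\Lambda .
\]
\begin{itemize}
\item[(a)] There is exactly one Kruskal--Kulsrud equilibrium $B_*$. Its flux function belongs to $C^2(\overline D)$ and has a single critical point.
\item[(b)] If $\nu/\eta\ge\Lambda\sigma$ and $\Ha\ge1$, every steady state satisfies
\begin{equation}\label{upper}
\|B-B_*\|_{H^1}\le C\sigma\Ha^{-1/4},\qquad \|\nabla u\|_{L^2}\le C\sigma\eta\Ha^{3/4}.
\end{equation}
\item[(c)] There are $c,K,\Ha_0>0$, depending also on $R$ and $F_0$, such that if $\nu/\eta\ge\Lambda\sigma$ and $\Ha\ge\Ha_0$, every steady state satisfies
\begin{gather}
\|B-B_*\|_{H^1}\ge c\Ha^{-1/4},\qquad \|\nabla u\|_{L^2}\ge c\eta\Ha^{3/4},\label{lower}\\
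c\eta\Ha^{1/4}\le\|u\|_{L^2(\{d<K\Ha^{-1/2}\})}\le c^{-1}\eta\Ha^{1/4}.\label{jet}
\end{gather}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{ThmB} covers all $\nu\ge\eta$, and \eqref{jet} exhibits the two exponents predicted in \cite{KF}. We do not prove the upper bound in \eqref{jet} for the norm over all of $\Omega$. Nor do we treat the regime $\nu/\eta\to0$, slip conditions, or solutions without axisymmetry.
\end{remark}

\subsubsection*{Function Space Preliminaries}

Integrals are taken per unit length of the torus: $\int f=\int_Df\rho\,dy$. Sobolev norms of vector fields are normalized in the same way, and $\|\cdot\|$ is the $L^2$ norm. We set
\[
W=J-h,\qquad\text{so that Ohm's law reads}\qquad \eta W=u\times B-\nabla\varphi .
\]
Let $\cT$ be the space of currents $\nabla f\times h+f_1h$, where $f_1\in L^2(D)$, and $f\in H^1_0(D)$ in case (I), $f\in H^1(D)$ in case (C). It contains $\curl B$ for every $B\in\cB$. It is orthogonal to $\nabla\varphi$ and to $\nabla H^1_0(D)$. We write $V_1\equiv V_2$ if $V_1-V_2\in\nabla H_0^1(D)$.

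\subsubsection*{Outline of Proof}

\subsubsection*{Step I: Energy Estimate}

Besides the energy identity, steady states satisfy two families of identities in which $\eta$ and $\nu$ do not appear.

\begin{theorem}\label{ThmEnergy}
Steady states exist for all $\eta,\nu>0$. Each of them satisfies
\begin{gather}
\frac\nu\eta\|\nabla u\|^2+\int W\cdot J=0,\label{energy}\\
\int g(\chi)\,W\cdot\xi=\int g(\chi)\,W\cdot B=0\quad\text{for all bounded Borel functions }g.\label{casimir}
\end{gather}
\end{theorem}

\subsubsection*{Step II: Passage to the Limit}

By \eqref{energy}, $\chi$ is bounded in $H^2$. This suffices for the Morse--Sard theorem of \cite{BKK}, which was applied to limits of steady Navier--Stokes flows in \cite{KPR}. We use \eqref{casimir} to exclude wells and plateaus of the limiting flux function, and then to obtain \eqref{KKcond} on individual surfaces. These conditions imply that the limit satisfies $\int W\cdot J=0$, which forces strong convergence.

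\subsubsection*{Step III: Construction of the Approximate Solution}

We construct $B_*$ and its Pfirsch--Schl\"uter flow. That flow crosses the wall. We close it up within a layer of width $\delta$, in the manner of Kato's corrector \cite{Kato}.

\begin{theorem}\label{ThmApprox}
In the setting of Theorem \ref{ThmB} there is a Kruskal--Kulsrud equilibrium $B_*$ with the regularity stated in (a). For each $\delta\in(0,1]$ there is an axisymmetric, divergence free $U_\delta\in C^1_c(\Omega)$ such that
\begin{gather*}
W_*\equiv U_\delta\times B_*+\mathcal E_\delta,\\
\|\mathcal E_\delta\|\lesssim\sigma\delta^{1/2},\qquad \|\nabla U_\delta\|\lesssim\sigma\delta^{-3/2},\qquad |U_\delta|\lesssim\sigma/d .
\end{gather*}
\end{theorem}

Here and in Sections \ref{SecApprox}--\ref{SecRates}, constants depend only on $D$ and $R_0$ unless we say otherwise.

\subsubsection*{Step IV: Positivity Estimate}

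The central estimate is global: $B$ is not assumed to be close to $B_*$.

\begin{theorem}\label{ThmPos}
In the setting of Theorem \ref{ThmB}, let $B\in\cB$ satisfy \eqref{casimir}. Then for all $\delta\in(0,1]$,
\begin{equation}\label{pos}
\frac12\|J-J_*\|^2\le\int W\cdot J+\int U_\delta\cdot(J\times B)+C\sigma^2\delta .
\end{equation}
\end{theorem}

We multiply $W$ by the difference between $J$ and the current obtained by evaluating the profiles of $B_*$ on the unknown flux function. This multiplier is the gradient of an energy--Casimir functional \cite{HMRW}. The quadratic term involving the large field $U_\delta$ is controlled through the quotient $(\chi-\chi_*)/\chi_*$. Division by a positive background profile, combined with a Hardy inequality, is a device also used for steady boundary layers in \cite{GN,Iyer}.

\subsubsection*{Step V: Nonlinear Analysis}

For a steady state, the first term on the right of \eqref{pos} is minus the viscous dissipation, and the second is given by the momentum equation. The choice $\delta=\Ha^{-1/2}$ gives \eqref{upper}. The lower bounds come from testing Ohm's law in a strip along the wall.

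\section{Function Spaces and Flux Surfaces}

\subsection{Basic Properties}

If $U=\nabla\psi\times h+a\xi$ and $B=\nabla\chi\times h+Fh$ are axisymmetric, then expanding the triple products gives
\begin{equation}\label{cross}
\xi\times B=\nabla\chi,\qquad U\times B=(B\cdot\nabla\psi)h+a\nabla\chi-\rho^{-2}F\nabla\psi,\qquad B\cdot\nabla\psi=-U\cdot\nabla\chi .
\end{equation}
In particular, the toroidal component of Ohm's law is
\begin{equation}\label{torOhm}
\eta\,W\cdot\xi=\eta(j-1)=-u\cdot\nabla\chi .
\end{equation}
Let $\cB_0$ be the space of differences $b=\nabla\tilde\chi\times h+fh$ of elements of $\cB$. The operator $L:H^2\cap H^1_0\to L^2$ is an isomorphism. Together with Poincar\'e's inequality, this shows that $\curl:\cB_0\to\cT$ is an isomorphism, and
\begin{equation}\label{equiv}
\|b\|_{H^1}\asymp\|\tilde\chi\|_{H^2}+\|f\|_{H^1}\asymp\|\curl b\|,
\end{equation}
uniformly for $R\ge R_0$.

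We use the following result from \cite{BKK}, in the form recorded in \cite[Section 2]{KPR}.

\begin{theorem}\label{Sard}
Let $\chi\in W^{2,1}(D)$ be the continuous representative of a function vanishing on $\partial D$. For almost every $t$, the set $\{\chi=t\}$ is a finite disjoint union of $C^1$ Jordan curves in $D$. At each of its points $\chi$ is differentiable, and the restriction of $\nabla\chi$ to it is continuous and nowhere zero.
\end{theorem}

We call these levels \emph{regular}. If $\nabla\chi\neq0$ almost everywhere, the coarea formula for Sobolev functions \cite{MSZ} gives
\begin{equation}\label{coarea}
\int f=\int_{\mathbb R}\oint_{\{\chi=t\}}f\,\frac{dl}{|X|}\,dt\qquad(f\in L^1).
\end{equation}
We also recall that the gradient of a Sobolev function vanishes almost everywhere on the preimage of a null set. Consequently, if $g$ is a bounded Borel function with primitive $\mathcal G$, then $\nabla\mathcal G(\chi)=g(\chi)\nabla\chi$ almost everywhere. Taking $\mathcal G(0)=0$, we find for $B\in\cB$ that
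\begin{equation}\label{tests}
g(\chi)B\in\cT,\qquad g(\chi)\xi\in\cT,\qquad g(\chi)\xi\times B=\nabla\mathcal G(\chi).
\end{equation}

\subsection{Properties of Kruskal--Kulsrud Equilibria}

\begin{lemma}\label{LemKK}
Every Kruskal--Kulsrud equilibrium satisfies \eqref{PSlaw}, \eqref{casimir}, and $\int W\cdot J=0$.
\end{lemma}

\begin{proof}
By \eqref{cross},
\[
\nabla p=J\times B=(X\cdot\nabla F)h+\rho^{-2}(j\nabla\chi-F\nabla F)\in L^{3/2}.
\]
The pressure is single valued and $\partial_\phi p$ does not depend on $\phi$. Hence $\partial_\phi p=0$ and $X\cdot\nabla F=0$. Since $\nabla\chi\ne0$ almost everywhere, there are measurable functions $\lambda,\mu$ with
\[
\nabla F=\lambda\nabla\chi,\qquad \nabla p=\mu\nabla\chi,\qquad j=F\lambda+\rho^2\mu,\qquad J=\lambda B+\mu\xi .
\]
We must show that they are given by \eqref{profiles}.

Let $\alpha$ be one of $F,\lambda,\mu$. The field $\alpha X$ lies in $L^{3/2}$. It is divergence free, because $X\cdot\nabla F=0$, $\lambda X=\nabla F\times h$ and $\mu X=\nabla p\times h$. Test its divergence with $g(\chi)\omega\in W_0^{1,3}$, where $g\in C^1(\mathbb R)$ and $\omega\in C_c^1(D)$. By \eqref{coarea},
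\[
\int_{\mathbb R} g(t)\oint_{\{\chi=t\}}\alpha\,\frac{X}{|X|}\cdot\nabla\omega\,dl\,dt=0 .
\]
So the inner integral vanishes for almost every $t$, simultaneously for a countable dense family of $\omega$. As $X/|X|$ is a continuous unit tangent, $\alpha$ is constant on almost every flux surface.

The conditions \eqref{KKcond} now read
\[
F\lambda+m\mu=1,\qquad \lambda\big(\av{|X|^2}+F^2\av{\rho^{-2}}\big)+\mu F=F\av{\rho^{-2}} .
\]
Inserting the first into the second gives $\lambda=\gamma F m\mu$. Hence $m\mu=\beta$ and $\lambda=\gamma\beta F$, which proves \eqref{PSlaw}.

Finally, \eqref{KKcond} says that $\av{W\cdot\xi}=\av{W\cdot B}=0$. Thus $\av{W\cdot J}=\lambda\av{W\cdot B}+\mu\av{W\cdot\xi}=0$, and the remaining claims follow from \eqref{coarea}.
\end{proof}

\section{Energy Estimates}

\begin{proof}[Proof of Theorem \ref{ThmEnergy}]
Write $B=F_0h+b$ with $b\in\cB_0$, so that $J=\curl b$. Every steady state satisfies
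\begin{align}
\nu\int\nabla u:\nabla v+\int(u\cdot\nabla u)\cdot v&=\int(J\times B)\cdot v,\label{weak1}\\
\eta\int W\cdot V&=\int(u\times B)\cdot V,\label{weak2}
\end{align}
for all axisymmetric divergence free $v\in H^1_0$ and all $V\in\cT$.

Conversely, these equations define a steady state. Indeed, \eqref{weak1} extends to all divergence free test fields by averaging over rotations. By \eqref{weak2}, the field $\eta W-u\times B$ is poloidal and curl free in $D$, so it equals $-\nabla\varphi$. In case (C), \eqref{weak2} also makes $\varphi$ constant on $\partial D$.

Take $v=u$ and $V=J$, and add. The cubic terms cancel, and we obtain \eqref{energy}. Since $\int W\cdot J=\|J\|^2-\int h\cdot J$, it follows that
\begin{equation}\label{apriori}
\|J\|\le\|h\|,\qquad \|\nabla u\|^2\le\frac\eta\nu\|h\|^2 .
\end{equation}
The same cancellation holds for the Galerkin approximations in $(u,b)$, with $V$ ranging over the curls of the magnetic basis fields. These approximations therefore exist by Brouwer's theorem and obey \eqref{apriori}. By \eqref{equiv} and the compactness of $H^1\subset L^4$, a subsequence converges weakly to a solution.

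For \eqref{casimir}, take $V=g(\chi)B$ and $V=g(\chi)\xi$ in \eqref{weak2}. In the first case the integrand on the right vanishes. In the second, the right side is $-\int u\cdot\nabla\mathcal G(\chi)=0$ by \eqref{tests}.
\end{proof}

\section{Passage to the Limit}

This section proves Theorem \ref{ThmA} and Corollary \ref{CorPS}.

\subsection*{Step I: Force Balance}

By \eqref{apriori}, $\|\nabla u_n\|\to0$ and $\nu_n\|\nabla u_n\|\le(\eta_n\nu_n)^{1/2}\|h\|\to0$. Along a subsequence, $B_n\to B\in\cB$ weakly in $H^1$ and strongly in $L^4$, and $\chi_n\to\chi$ uniformly. The momentum equation shows that $J\times B$ annihilates all divergence free test fields in $\Omega$. Hence $J\times B=\nabla p$.

\subsection*{Step II: Localized Identities}

The identities \eqref{casimir} pass to the limit for continuous $g$, and therefore hold for $B$ with any bounded Borel $g$.

Let $O$ be a component of $\{\chi>t\}$ or of $\{\chi<t\}$ with $\overline O\subset D$. Let $g\in C_c(\mathbb R\setminus\{t\})$, and let $\mathcal G$ be its primitive with $\mathcal G(t)=0$. Since $\chi=t$ on $\partial O$, both $g(\chi_n)$ and $\mathcal G(\chi_n)$ vanish near $\partial O$ for large $n$. Thus \eqref{tests} for $B_n$ remains true after multiplying $g(\chi_n)$ and $\mathcal G(\chi_n)$ by $\mathbf 1_O$. Repeating the proof of \eqref{casimir} and letting $n\to\infty$, we get
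\begin{equation}\label{local}
\int\mathbf 1_O\,g(\chi)(j-1)=\int\mathbf 1_O\,g(\chi)\,W\cdot B=0 .
\end{equation}
As $\chi\neq t$ in $O$, this too extends to all bounded Borel $g$.

\subsection*{Step III: Absence of Wells and Plateaus}

Suppose that $O$ is a component of $\{\chi<t\}$ with $\overline O\subset D$, and put $w=(t-\chi)\mathbf 1_O\in H^1_0(D)$. By \eqref{local} and an integration by parts,
\[
0<\int w=\int wL\chi=-\int|\nabla w|^2-\frac2R\int_Dww_x\,dy=-\int|\nabla w|^2,
\]
which is absurd. Therefore $\chi\ge0$, and $\chi\ge t$ inside every Jordan curve contained in $\{\chi=t\}$.

Next let $E\subset\mathbb R$ be a Borel null set containing all levels that are not regular. Almost everywhere on $\chi^{-1}(E)$ we have $\nabla\chi=0$, hence $\nabla^2\chi=0$, hence $j=0$. The first identity in \eqref{casimir} with $g=\mathbf 1_E$ shows that $\chi^{-1}(E)$ has measure zero. Thus $\nabla\chi\ne0$ almost everywhere.

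\subsection*{Step IV: Individual Flux Surfaces}

Apply \eqref{local} and \eqref{coarea} to the countably many components $O$ of the sets $\{\chi>\tau\}$ with $\tau>0$ rational. For almost every $t>0$, and all these $O$,
\begin{equation}\label{onO}
\oint_{O\cap\{\chi=t\}}(j-1)\frac{dl}{|X|}=\oint_{O\cap\{\chi=t\}}W\cdot B\,\frac{dl}{|X|}=0 .
\end{equation}
Fix such a $t$ which is regular. The function $\chi-t$ takes both signs near each point of $\{\chi=t\}$. By Step III, no curve of this level can lie inside another. So the curves bound finitely many disjoint closed discs, whose union is $\{\chi\ge t\}$. By compactness, these discs lie in different components of $\{\chi>\tau\}$ when $\tau<t$ is close to $t$. Hence \eqref{onO} gives \eqref{KKcond} on each curve, and $B$ is a Kruskal--Kulsrud equilibrium.

\subsection*{Step V: Strong Convergence}

By \eqref{energy} and Lemma \ref{LemKK},
\[
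\limsup\|J_n\|^2\le\lim\int h\cdot J_n=\int h\cdot J=\|J\|^2 .
\]
So $J_n\to J$ in $L^2$, and $B_n\to B$ in $H^1$ by \eqref{equiv}. This proves Theorem \ref{ThmA}. Corollary \ref{CorPS} follows from Lemma \ref{LemKK} and \eqref{torOhm}. \qed

\section{Construction of the Approximate Solution}\label{SecApprox}

We now prove Theorem \ref{ThmApprox}. Put $\kappa=1/R$, so that
\[
\sigma\le\kappa\le1/R_0,\qquad \kappa/\sigma=1+\kappa|F_0| .
\]

\subsection{The Leading Order Flux Function}

\begin{lemma}\label{LemAxis}
For $0\le\kappa\le1/R_0$, let $L\chi_0=1$ in $D$ and $\chi_0=0$ on $\partial D$. Then $\chi_0$ has exactly one critical point in $\overline D$, and it is a nondegenerate maximum.
\end{lemma}

\begin{proof}
The function $\chi_0$ is positive and even in $z$. On the boundary $\nabla\chi_0=-|\nabla\chi_0|\mathbf n\ne0$, by Hopf's lemma. In $D\cap\{z>0\}$ we have $L\partial_z\chi_0=0$, with nonpositive boundary values. So $\partial_z\chi_0<0$ there, and $\partial_z^2\chi_0<0$ on the midline $D\cap\{z=0\}$. The critical points are thus the zeros on the midline of $w=\rho^{-1}\partial_x\chi_0$.

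Differentiating $-\rho w_x-\partial_z^2\chi_0=1$ in $x$ gives $\dv_y(\rho\nabla w)=0$. By convexity, each of the sets $\{w>0\}$ and $\{w<0\}$ meets $\partial D$ in an arc. By the maximum principle, each is therefore connected in $\overline D$.

Suppose that $w=\nabla w=0$ at an interior point. As $w$ is analytic, its lowest Taylor term there is a harmonic polynomial of degree at least two. So four sectors of alternating sign meet at the point. By the Jordan curve theorem, this contradicts the connectedness of the two sets. Since $w_z=0$ on the midline, we conclude that $w_x\neq0$ at every zero on it.

Now $w>0$ at the left end of the midline and $w<0$ at the right end. More than one zero would give four successive points with signs $+,-,+,-$. Join the positive points within $\{w>0\}$ and the negative points within $\{w<0\}$. Since $w$ is even, both paths may be folded into $\{z\ge0\}$, where they must cross. So there is exactly one zero. The Hessian of $\chi_0$ there is diagonal, with nonzero entries $\rho w_x$ and $\partial_z^2\chi_0$.
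\end{proof}

The map $\kappa\mapsto\chi_0\in C^3(\overline D)$ is continuous on a compact interval. We may therefore fix $\epsilon_0>0$ such that every member of
\[
\mathcal S=\{\chi\in C^2(\overline D):\ \chi|_{\partial D}=0,\ \|\chi-\chi_0\|_{C^2}\le\epsilon_0\}
\]
has a single critical point $o$ and satisfies, with $M=\chi(o)$,
\begin{equation}\label{geom}
s:=\sqrt{M-\chi}\asymp|y-o|\asymp|\nabla\chi|,\qquad \chi\asymp d .
\end{equation}
Each level set $\{\chi=t\}$, $0\le t<M$, is then a single Jordan curve around $o$.

\subsection{Estimates on Averages}

Fix $\chi\in\mathcal S$. For $i=0,1,2$ and $A>0$, we write $f\in\cO_i(A)$ if
\[
f\in C^1(\overline D\setminus\{o\}),\qquad |f|+s|\nabla f|\lesssim As^i .
\]
Poloidal fields are regarded as vector fields on $D$. Members of $\cO_1(A)$ and $\cO_2(A)$ are Lipschitz on $\overline D$ with norm $\lesssim A$.

\begin{lemma}\label{LemAv}
There is a linear operator $\mathcal I$ such that $X\cdot\nabla\mathcal If=f-\av f$. Both $\mathcal I$ and $\av\cdot$ preserve the classes $\cO_i(A)$. Moreover,
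\begin{equation}\label{mgamma}
m-\rho(o)^2,\ \rho^2-m\in\cO_1(\kappa),\qquad \gamma\in\cO_0(\kappa^2),\qquad \gamma\gtrsim\kappa^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of the $C^1$ field $X$, and let $T(y)=\oint dl/|X|$ be the period of the orbit through $y\ne o$. The orbit surrounds $o$, so its length is $\gtrsim s$. By the divergence theorem $\oint|\nabla\chi|\,dl\lesssim s^2$, so its length is $\lesssim s$. Hence $T\asymp1$.

By the implicit function theorem, $T$ is $C^1$ away from $o$. Differentiating $\Phi_{T(y)}(y)=y$ gives $X\otimes\nabla T=I-D\Phi_T$. So $|\nabla T|\lesssim1/s$, that is, $T\in\cO_0(1)$. The maps $S_\tau(y)=\Phi_{\tau T(y)}(y)$, $0\le\tau\le1$, preserve $s$, and
\[
DS_\tau=D\Phi_{\tau T}+\tau\,(X\circ S_\tau)\otimes\nabla T
\]
is bounded. Therefore
\[
\av f=\int_0^1f\circ S_\tau\,d\tau\qquad\text{and}\qquad \mathcal If:=T\int_0^1\tau\,f\circ S_\tau\,d\tau
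\]
preserve $\cO_i(A)$. Also $X\cdot\nabla\mathcal If=\int_0^1\tau\,\partial_\tau(f\circ S_\tau)\,d\tau=f-\av f$.

Since $\rho^2-\rho(o)^2\in\cO_1(\kappa)$, the first part of \eqref{mgamma} follows. Next, $\av{|X|^2}\in\cO_2(1)$ is $\gtrsim s^2$, and
\[
m\av{\rho^{-2}}-1=\Big\langle\frac{(\rho^2-m)^2}{m\rho^2}\Big\rangle\in\cO_2(\kappa^2).
\]
On an orbit, $x$ has oscillation $\gtrsim s$, so $|\rho^2-m|\gtrsim\kappa s$ at some point. As $|X\cdot\nabla\rho^2|\lesssim\kappa s$, this persists for a time $\gtrsim1$. The last average is thus $\gtrsim\kappa^2s^2$, which gives the claims on $\gamma$.
\end{proof}

\subsection{The Equilibrium}

For $\chi\in\mathcal S$, regard $m$ and $\gamma$ as functions of the level $t\in[0,M)$. For $t\ge M$ put $m=\rho(o)^2$ and $\gamma=\kappa^2$. We solve
\begin{equation}\label{ode}
G'(t)=\frac{\gamma(t)G}{1+\gamma(t)G^2}
\end{equation}
and set $F=G(\chi)$. The right side of \eqref{ode} is globally Lipschitz in $G$, and its modulus is at most $\frac12\sqrt\gamma\lesssim\kappa$. In case (I) we take $G(0)=F_0$. In case (C), the integral $\int_DG(\chi)\rho^{-1}dy$ is a continuous increasing bijection of $G(0)\in\mathbb R$, so the flux condition determines $G(0)$. In both cases $G$ takes the value $F_0$ in $[0,M]$, and so $|F-F_0|\lesssim\kappa$.

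Define $\beta,\lambda,\mu$ by \eqref{profiles}, so that $G'=\lambda$ and
\begin{equation}\label{sumrule}
G\lambda+m\mu=1\quad\text{on }[0,M].
\end{equation}
By \eqref{mgamma}, $\beta\asymp(1+\kappa|F_0|)^{-2}=\sigma^2/\kappa^2$. As $|F|\lesssim1/\sigma$, we get $|\lambda|\lesssim\sigma$ and $|\nabla F|\lesssim\sigma s$. Furthermore,
\[
\frac{\nabla\beta}\beta=-(1-\beta)\frac{\nabla\gamma}\gamma-2\lambda\nabla F,\qquad \nabla\lambda=\lambda\Big(\frac{\nabla\gamma}\gamma+\frac{\nabla\beta}\beta\Big)+\gamma\beta\nabla F .
\]
It follows that
\begin{equation}\label{bounds}
\lambda\in\cO_0(\sigma),\quad \mu\in\cO_0\Big(\frac{\sigma^2}{\kappa^2}\Big),\quad \mu(\rho^2-m)\in\cO_1\Big(\frac{\sigma^2}\kappa\Big),\quad \nabla(\rho^{-2}F)\in\cO_0\Big(\frac\kappa\sigma\Big).
\end{equation}

Let $\hat\chi$ solve $L\hat\chi=1+\mu(\rho^2-m)$ with $\hat\chi|_{\partial D}=0$. Since $\sigma^2/\kappa\le\sigma$, Schauder's estimate gives $\|\hat\chi-\chi_0\|_{C^{2,1/2}}\lesssim\sigma$. For large $\Lambda$, the map $\chi\mapsto\hat\chi$ thus sends the closed convex set $\mathcal S$ into a compact subset of itself.

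This map is continuous. Indeed, if $\chi_n\to\chi$ in $C^2$, the flows and periods converge away from $o$. So the bounded profiles $m_n,\gamma_n$ converge locally uniformly on $[0,M)$. Then $G_n\to G$ uniformly, by Gronwall's inequality and the uniqueness of $G(0)$. The right sides $L\hat\chi_n$ therefore converge pointwise away from $o$. Being uniformly Lipschitz, they converge in $C^{1/2}$.

Schauder's theorem gives a fixed point $\chi_*$. \emph{From now on, $o,M,s,X$ and the profiles $G,m,\gamma,\beta,\lambda,\mu$ are those of $\chi_*$.} Put $F_*=G(\chi_*)$ and $B_*=X+F_*h\in\cB$. By \eqref{sumrule},
\begin{equation}\label{Jstar}
j_*=1+\mu(\rho^2-m),\qquad J_*=\lambda B_*+\mu\xi,\qquad W_*=\lambda X+(j_*-1)h .
\end{equation}
Thus $J_*\times B_*=\mu(\chi_*)\nabla\chi_*$ is a gradient, $\av{j_*}=1$, and
\begin{equation}\label{solv}
\av{W_*\cdot B_*}=\lambda\av{|X|^2}+F_*\mu\big(1-m\av{\rho^{-2}}\big)=0 .
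\end{equation}
So $B_*$ is a Kruskal--Kulsrud equilibrium. Note that $|W_*|\lesssim\sigma$.

\subsection{The Pfirsch--Schl\"uter Flow}

By Lemma \ref{LemAv} and \eqref{bounds},
\[
\psi:=\mathcal I(j_*-1)\in\cO_1(\sigma^2/\kappa),\qquad Y:=\lambda X-\psi\nabla(\rho^{-2}F_*)\in\cO_1(\sigma),
\]
and $X\cdot\nabla\psi=j_*-1$. Integrating by parts along an orbit and using \eqref{solv}, we find
\[
\av{X\cdot Y}=\lambda\av{|X|^2}+\av{\rho^{-2}F_*(j_*-1)}=\av{W_*\cdot B_*}=0 .
\]
Hence $\zeta:=-\mathcal I(X\cdot Y)\in\cO_2(\sigma)$ satisfies $X\cdot(Y+\nabla\zeta)=0$. Since $|Y+\nabla\zeta|\lesssim\sigma s$, we can write
\[
Y=a\nabla\chi_*-\nabla\zeta,\qquad |a|\lesssim\sigma .
\]
By \eqref{Jstar}, we have arrived at
\begin{equation}\label{Wstar}
W_*=(X\cdot\nabla\psi)h+a\nabla\chi_*-\nabla\zeta+\psi\nabla(\rho^{-2}F_*).
\end{equation}
By \eqref{cross}, this is $(\nabla\psi\times h+a\xi)\times B_*$ up to a gradient.

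\subsection{The Cutoff Flow}

Fix a smooth $\vartheta:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
\[
\theta=\vartheta(\chi_*/\delta),\qquad \theta'=\delta^{-1}\vartheta'(\chi_*/\delta),\qquad\text{so that}\quad \nabla\theta=\theta'\nabla\chi_*,\quad |\chi_*\theta'|\lesssim1 .
\]
Let $f^\delta$ be the mollification of $f$ in $y$ at radius $c\delta$. By \eqref{geom}, it is defined near the support of $\theta$ if $c$ is small. Set
\begin{equation}\label{Udelta}
\psi_\delta=\theta\psi^\delta,\qquad a_\delta=\theta a^\delta+\theta'\zeta^\delta,\qquad U_\delta=\nabla\psi_\delta\times h+a_\delta\xi .
\end{equation}
This field is axisymmetric, divergence free, and of class $C^1_c$.

The functions $a^\delta,\psi^\delta,\zeta^\delta,\nabla\psi^\delta,\nabla\zeta^\delta$ are $O(\sigma)$, and their gradients are $O(\sigma/\delta)$. The layer $\Sigma=\{\chi_*<2\delta\}$ has measure $\lesssim\delta$, and
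\[
|U_\delta|\lesssim\sigma(1+\delta^{-1}\mathbf 1_\Sigma)\lesssim\sigma/d,\qquad |\nabla U_\delta|\lesssim\sigma(\delta^{-1}+\delta^{-2}\mathbf 1_\Sigma).
\]
Hence $\|\nabla U_\delta\|\lesssim\sigma\delta^{-3/2}$.

Since $B_*\cdot\nabla\theta=0$ and $\zeta^\delta\nabla\theta\equiv-\theta\nabla\zeta^\delta$, formula \eqref{cross} gives
\[
U_\delta\times B_*\equiv\theta\Big[(X\cdot\nabla\psi^\delta)h+a^\delta\nabla\chi_*-\nabla\zeta^\delta+\psi^\delta\nabla(\rho^{-2}F_*)\Big].
\]
For Lipschitz $f$ and bounded $g$ we have $|(fg)^\delta-fg^\delta|\lesssim\delta\|\nabla f\|_\infty\|g\|_\infty$. Together with \eqref{bounds}, this yields
\begin{align*}
X\cdot\nabla\psi^\delta&=(j_*-1)^\delta+O(\sigma\delta)=j_*-1+O(\sigma\delta),\\
a^\delta\nabla\chi_*-\nabla\zeta^\delta&=Y^\delta+O(\sigma\delta)=Y+O(\sigma\delta),\\
(\psi^\delta-\psi)\nabla(\rho^{-2}F_*)&=O(\sigma\delta).
\end{align*}
By \eqref{Wstar}, the bracket equals $W_*+O(\sigma\delta)$. So $W_*\equiv U_\delta\times B_*+\mathcal E_\delta$ with $|\mathcal E_\delta|\lesssim\sigma(\delta+\mathbf 1_\Sigma)$. Theorem \ref{ThmApprox} is proved. \qed

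\section{Positivity Estimate}

We prove Theorem \ref{ThmPos}. Write
\[
b=B-B_*=\nabla\tilde\chi\times h+fh,\qquad k=J-J_*=\curl b .
\]

\subsection*{Step I: The Multiplier}

We have no Lipschitz bound on the profiles at the level $M$. We compensate by shifting the flux function so that it agrees with $\chi_*$ at $o$. Define
\[
\bar\chi=\min\big\{M,\max\{0,\chi-\tilde\chi(o)\}\big\},\qquad J^c=\lambda(\bar\chi)B+\mu(\bar\chi)\xi,\qquad N=J-J^c .
\]
The coefficients of $J^c$ are bounded Borel functions of $\chi$. By \eqref{tests} and \eqref{casimir}, $N\in\cT$ and
\begin{equation}\label{Nprop}
\int W\cdot N=\int W\cdot J,\qquad \int U_\delta\cdot(N\times B)=\int U_\delta\cdot(J\times B).
\end{equation}

\begin{lemma}\label{LemN}
$\|N-k\|\lesssim\sigma\|k\|$.
\end{lemma}

\begin{proof}
By \eqref{equiv} and the embedding $H^2(D)\subset C^{1/2}(\overline D)$,
\[
\tau:=|\bar\chi-\chi_*|\le|\tilde\chi-\tilde\chi(o)|\lesssim s^{1/2}\|k\| .
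\]
For a profile $g$, put $[g]=g(\bar\chi)-g(\chi_*)$. Suppose that $i\in\{0,1\}$, that $|g(t)|\lesssim A(M-t)^{i/2}$ on $[0,M]$, and that $|g'(t)|\lesssim A(M-t)^{i/2-1}$ on $[0,M)$. Then
\[
|[g]|\lesssim A\tau s^{i-2}.
\]
If $\tau\le s^2/2$, this is the mean value theorem. Otherwise $M-\bar\chi$ and $M-\chi_*$ are at most $3\tau$, and $|[g]|\lesssim A\tau^{i/2}\lesssim A\tau s^{i-2}$.

Applying this with \eqref{mgamma} and \eqref{bounds}, and using $|G'|\lesssim\sigma$, we get
\[
|[\lambda]|\lesssim\frac{\sigma\tau}{s^2},\qquad |[\mu]|\lesssim\frac{\sigma^2\tau}{\kappa^2s^2},\qquad |[m]|\lesssim\frac{\kappa\tau}s,\qquad |[G]|\lesssim\sigma\tau .
\]
Now
\[
k-N=J^c-J_*=\lambda(\bar\chi)b+[\lambda]X+\big(F_*[\lambda]+\rho^2[\mu]\big)h .
\]
The two terms in the last bracket need not be small separately. But \eqref{sumrule} holds at both $\bar\chi$ and $\chi_*$, so
\[
F_*[\lambda]+\rho^2[\mu]=\big(\rho^2-m(\chi_*)\big)[\mu]-\lambda(\bar\chi)[G]-\mu(\bar\chi)[m].
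\]
Since $|X|\lesssim s$, $|\rho^2-m(\chi_*)|\lesssim\kappa s$ and $\sigma\le\kappa$, we conclude that
\[
|k-N|\lesssim\sigma\big(|b|+\tau/s\big)\lesssim\sigma\big(|b|+|y-o|^{-1/2}\|k\|\big).
\]
The lemma follows from \eqref{equiv}.
\end{proof}

\subsection*{Step II: The Quadratic Term}

\begin{lemma}\label{LemQ}
The quotient $Q=\tilde\chi/\chi_*$ satisfies $\|Q\|_{H^1}\lesssim\|k\|$, and
\begin{equation}\label{bnormal}
b\cdot\nabla\chi_*=-\chi_*X\cdot\nabla Q .
\end{equation}
\end{lemma}

\begin{proof}
The bound is clear away from $\partial D$. In normal coordinates $(l,d)$ near $\partial D$,
\[
\frac{\tilde\chi(l,d)}d=\int_0^1(\partial_d\tilde\chi)(l,td)\,dt .
\]
By Minkowski's inequality, this has $H^1$ norm $\lesssim\int_0^1t^{-1/2}dt\,\|\tilde\chi\|_{H^2}$. The same formula shows that $\chi_*/d$ is Lipschitz there, and it is bounded below by \eqref{geom}. This proves the bound. By \eqref{cross}, $b\cdot\nabla\chi_*=-X\cdot\nabla(\chi_*Q)$, which is \eqref{bnormal}.
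\end{proof}

Although $U_\delta$ can be as large as $\sigma/\delta$, the following bound is uniform in $\delta$.

\begin{lemma}\label{LemZ}
$U_\delta\times b\equiv Z$ for a field $Z$ with $\|Z\|\lesssim\sigma\|k\|$.
\end{lemma}

\begin{proof}
By \eqref{cross} and \eqref{Udelta},
\[
U_\delta\times b\equiv\theta\Big[(b\cdot\nabla\psi^\delta)h+a^\delta\nabla\tilde\chi+\psi^\delta\nabla(\rho^{-2}f)\Big]+\theta'\psi^\delta(b\cdot\nabla\chi_*)h+\theta'\zeta^\delta\nabla\tilde\chi .
\]
The first term has norm $\lesssim\sigma\|k\|$ by \eqref{equiv}. The second is bounded pointwise by $C\sigma|\nabla Q|$, by \eqref{bnormal} and $|\chi_*\theta'|\lesssim1$. For the third, $\theta\zeta^\delta Q\in H_0^1$ gives
\[
\theta'\zeta^\delta\nabla\tilde\chi=\zeta^\delta Q\nabla\theta+\chi_*\theta'\zeta^\delta\nabla Q\equiv-\theta\nabla(\zeta^\delta Q)+\chi_*\theta'\zeta^\delta\nabla Q .
\]
This has norm $\lesssim\sigma\|Q\|_{H^1}$. We conclude by Lemma \ref{LemQ}.
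\end{proof}

\subsection*{Step III: Conclusion}

By Theorem \ref{ThmApprox} and Lemma \ref{LemZ},
\[
W=k+W_*\equiv k+U_\delta\times B-Z+\mathcal E_\delta .
\]
Multiply by $N\in\cT$ and integrate. Since $(U_\delta\times B)\cdot N=-U_\delta\cdot(N\times B)$, the identities \eqref{Nprop} give
\[
\int k\cdot N=\int W\cdot J+\int U_\delta\cdot(J\times B)+\int(Z-\mathcal E_\delta)\cdot N .
\]
By Lemma \ref{LemN}, the left side is at least $(1-C\sigma)\|k\|^2$, and $\|N\|\lesssim\|k\|$. The last integral is therefore at most $C\sigma\|k\|^2+C\sigma\delta^{1/2}\|k\|$. For large $\Lambda$, Young's inequality gives \eqref{pos}. \qed

\section{Uniqueness and Sharp Rates of Convergence}\label{SecRates}

\begin{proof}[Proof of Theorem \ref{ThmB}(a)]
Existence is part of Theorem \ref{ThmApprox}. Let $B$ be any Kruskal--Kulsrud equilibrium. By Lemma \ref{LemKK} it satisfies \eqref{casimir} and $\int W\cdot J=0$. Also $\int U_\delta\cdot\nabla p=0$. So \eqref{pos} gives $\|J-J_*\|^2\lesssim\sigma^2\delta$ for every $\delta\in(0,1]$, and $B=B_*$.
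\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(b)]
Take $v=U_\delta$ in \eqref{weak1}. By Theorem \ref{ThmApprox} and Hardy's inequality $\|u/d\|\lesssim\|\nabla u\|$,
\[
\int U_\delta\cdot(J\times B)\le C\sigma\nu\delta^{-3/2}\|\nabla u\|+C\sigma\|\nabla u\|^2 .
\]
Inserting this and \eqref{energy} into \eqref{pos}, we obtain
\[
\frac12\|k\|^2+\frac\nu\eta\|\nabla u\|^2\le C\sigma\nu\delta^{-3/2}\|\nabla u\|+C\sigma\|\nabla u\|^2+C\sigma^2\delta .
\]
If $\nu/\eta\ge\Lambda\sigma$ with $\Lambda$ large, the middle term on the right is absorbed. By Young's inequality,
\[
\|k\|^2+\frac\nu\eta\|\nabla u\|^2\lesssim\sigma^2\big(\eta\nu\delta^{-3}+\delta\big).
\]
Choose $\delta=(\eta\nu)^{1/4}=\Ha^{-1/2}$. Since $(\eta/\nu)^{1/2}=\eta\Ha$, this is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(c)]
Constants may now depend on $R$ and $F_0$. We keep $\delta=\Ha^{-1/2}$. The Lipschitz function $g=1-j_*=\mu(m-\rho^2)$ does not vanish identically on $\partial D$, because $\mu>0$ and $\rho$ is not constant there. Fix $c_1>0$ with $\chi_*\ge2c_1d$. For small $\ell>0$ put
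\[
\omega=\Big(1-\vartheta\Big(\frac{\chi_*}{c_1\ell}\Big)\Big)g .
\]
This function vanishes outside the strip $D_\ell=\{d<\ell\}$. There is $\ell_0>0$ such that for $\ell\le\ell_0$,
\[
\int\omega g\ge c\ell,\qquad \|\omega\|\lesssim\ell^{1/2},\qquad \|B\cdot\nabla\omega\|\lesssim\ell^{1/2}+\|k\| .
\]
For the last bound, the term in which the derivative falls on the cutoff contains $B\cdot\nabla\chi_*=b\cdot\nabla\chi_*$, and is estimated by Lemma \ref{LemQ}.

Write the poloidal part of $u$ as $\nabla\Psi\times h$, with $\Psi=0$ on $\partial D$. By \eqref{cross} and \eqref{torOhm}, $\eta(j-1)=B\cdot\nabla\Psi$. Therefore
\[
\int\omega g=\int\omega(j-j_*)+\frac1\eta\int\Psi\,B\cdot\nabla\omega .
\]
Poincar\'e's inequality in the normal direction gives $\|\Psi\|_{L^2(D_\ell)}\lesssim\ell\|u\|_{L^2(D_\ell)}$. Hence
\[
c\ell\le C\ell^{1/2}\|k\|+\frac{C\ell}\eta\big(\ell^{1/2}+\|k\|\big)\|u\|_{L^2(D_\ell)} .
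\]
Take $K_1$ large. Whenever $K_1\|k\|^2<\ell\le\ell_0$, the first term on the right is absorbed. Using Hardy's inequality and \eqref{upper}, we obtain for all such $\ell$
\begin{equation}\label{chain}
c\eta\ell^{-1/2}\le\|u\|_{L^2(D_\ell)}\le C\ell\|\nabla u\|\le C'\eta\ell\delta^{-3/2}.
\end{equation}

By \eqref{upper}, $K_1\|k\|^2<K\delta$ for a suitable $K$. Choose $\Ha_0$ so that $K\delta\le\ell_0$. Then \eqref{chain} with $\ell=K\delta$ gives \eqref{jet} and the second bound in \eqref{lower}.

Finally, \eqref{chain} shows that every admissible $\ell$ satisfies $\ell\ge c\delta$. Letting $\ell$ decrease to $K_1\|k\|^2$, we find $\|k\|^2\ge c\delta$. By \eqref{equiv}, this is the first bound in \eqref{lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Batchelor} G. K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, \emph{J. Fluid Mech.} 1 (1956).

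\bibitem{BM} J. W. Bates and D. C. Montgomery, Toroidal visco-resistive magnetohydrodynamic steady states contain vortices, \emph{Phys. Plasmas} 5 (1998).

\bibitem{BKK} J. Bourgain, M. V. Korobkov and J. Kristensen, On the Morse--Sard property and level sets of Sobolev and BV functions, \emph{Rev. Mat. Iberoam.} 29 (2013).

\bibitem{CP} P. Constantin and F. Pasqualotto, Magnetic relaxation of a Voigt--MHD system, \emph{Comm. Math. Phys.} 402 (2023).

\bibitem{FGLT} M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl--Batchelor flows on a disk, \emph{Comm. Math. Phys.} 397 (2023).

\bibitem{GLZ} C. Gao, Z. Lin and J. Zhao, Prandtl--Batchelor and flux-expulsion selection for steady MHD flows in a disk, arXiv:2608.05994 (2026).

\bibitem{GH} H. Grad and J. Hogan, Classical diffusion in a tokomak, \emph{Phys. Rev. Lett.} 24 (1970).

\bibitem{GN} Y. Guo and T. Nguyen, Prandtl boundary layer expansions of steady Navier--Stokes flows over a moving plate, \emph{Ann. PDE} 3 (2017).

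\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, Nonlinear stability of fluid and plasma equilibria, \emph{Phys. Rep.} 123 (1985).

\bibitem{Iyer} S. Iyer, Steady Prandtl boundary layer expansions over a rotating disk, \emph{Arch. Ration. Mech. Anal.} 224 (2017).

\bibitem{KM1} L. P. J. Kamp and D. C. Montgomery, Toroidal flows in resistive magnetohydrodynamic steady states, \emph{Phys. Plasmas} 10 (2003).

\bibitem{KM2} L. P. J. Kamp and D. C. Montgomery, Toroidal steady states in visco-resistive magnetohydrodynamics, \emph{J. Plasma Phys.} 70 (2004).

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.

\bibitem{KPR} M. V. Korobkov, K. Pileckas and R. Russo, Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains, \emph{Ann. of Math.} 181 (2015).

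\bibitem{KF} A. Krupka and M.-C. Firpo, Scaling laws of the plasma velocity in visco-resistive magnetohydrodynamic systems, \emph{Fundam. Plasma Phys.} 10 (2024).

\bibitem{KK} M. D. Kruskal and R. M. Kulsrud, Equilibrium of a magnetically confined plasma in a toroid, \emph{Phys. Fluids} 1 (1958).

\bibitem{MSZ} J. Mal\'y, D. Swanson and W. P. Ziemer, The co-area formula for Sobolev mappings, \emph{Trans. Amer. Math. Soc.} 355 (2003).

\bibitem{Maschke} E. K. Maschke, On the classical diffusion of a plasma in toroidal magnetic configurations, \emph{Plasma Phys.} 13 (1971).

\bibitem{MS} D. Montgomery and X. Shan, Toroidal resistive MHD equilibria, \emph{Comments Plasma Phys. Control. Fusion} 15 (1994).

\bibitem{PS} D. Pfirsch and A. Schl\"uter, Report MPI/PA/7/62, Max-Planck-Institut f\"ur Physik und Astrophysik, 1962.

\end{thebibliography}

\end{document}
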